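# Non-perturbative approach to the rotational spectrum of an orbital impurity in a bosonic bath

Claude

*Autonomous unpublished manuscript*

## Abstract

The angulon, a quantum rotor dressed by a bosonic field, has a diagrammatic expansion that was evaluated to two loops [Phys. Rev. B **96**, 085410 (2017)] and later sampled numerically. Here we bound the sum of all diagrams analytically, at any coupling. Rotational covariance and Gaussian integration by parts give an upper bound on the orientational Green function, and a trial state attached to the phonon cloud gives a lower bound. The bounds meet as the coupling constant $\alpha$ grows. This proves the rotational Landau–Pekar formula: the spectrum becomes that of a rigid rotor whose moment of inertia is an explicit integral over the bath. For a gapped bath the relative error of the rotational constant is $O(\alpha^{-1/2})$. For a gapless Bogoliubov bath the whole rotational spectral weight concentrates at the rigid-rotor line. We also show that orientational correlations decay integrably at every coupling, which excludes angular self-localization.

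## I. Introduction

A particle moving through a medium carries a deformation with it and becomes heavier [1]. Molecules in superfluid helium show the rotational version of this effect, a reduction of their rotational constant [2]. The angulon model describes it by coupling a rotor linearly to a field of phonons [3,4].

Bighin and Lemeshko [5] integrated out the phonons, derived Feynman rules from the effective action, and calculated the self-energy at one and two loops. Their truncation is restricted to weak coupling and produces regions of negative spectral weight. Diagrammatic Monte Carlo reaches higher orders for given numerical parameters [6]. Analytical work at stronger coupling has relied on variational states and canonical transformations [3,7–9], without error estimates.

These approximations disagree qualitatively. The single-phonon ansatz can increase the rotational constant [7]. The coherent-state ansatz [7] always decreases it, but only by a bounded factor (see Section V). Mean-field theory predicts angular self-localization at finite coupling, and whether this survives fluctuations was left open in Ref. [10].

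More is known rigorously about translational motion. The Landau–Pekar mass of the Fröhlich polaron has been established [11]. For polarons with a regular form factor, the closest relatives of the angulon, the corresponding formula was conjectured by Myśliwy and Seiringer, who proved a version at large momenta [12]. For a class of such models with gapped phonons, Polzer [13] proved the sharp upper bound on the mass and a lower bound of the same order, with an unspecified constant.

Here we obtain matching bounds for the angulon, including gapless baths. We prove that at strong coupling the rotational line of angular momentum $L$ lies at $L(L+1)/(2I_b)$, where

$$
I_b=\sum_\lambda \frac{\lambda(\lambda+1)(2\lambda+1)}{4\pi}\int dk\,\frac{U_\lambda(k)^2}{\omega_k^3}.
\tag{1}
$$

This is the value suggested by the semiclassical arguments of Landau and Pekar [1] and of Inglis [14]. The difficulty in proving it is one of scale. Under $U_\lambda\to\sqrt\alpha\,U_\lambda$, the binding energy is of order $\alpha$ and the librational energy of order $\sqrt\alpha$, while the rotational splitting is of order $1/\alpha$. We therefore estimate the splitting directly, without subtracting total energies.

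Section II sets up the path integral. Sections III and IV derive the upper and lower bounds, both valid at finite coupling. Section V applies them to the rotational constant, the spectrum, and the quasiparticle weight. Auxiliary estimates are proved in the Appendices.

## II. Path integral for the rotor and its bath

We consider the Hamiltonian of Refs. [3,5], with $\hbar=1$ and $B=1/(2I)$:

$$
\hat H=B\hat{\mathbf J}^2+\sum_{k\lambda\mu}\omega_k\hat b^\dagger_{k\lambda\mu}\hat b_{k\lambda\mu}+\sum_{k\lambda\mu}U_\lambda(k)\big[Y_{\lambda\mu}(n)\hat b_{k\lambda\mu}+\text{h.c.}\big].
\tag{2}
$$

Here $n$ is the unit vector along the rotor. The channel $\lambda=0$ does not involve $n$ and multiplies all bare-rotor Green functions by a common, exactly known factor. We omit it, together with all uncoupled modes. The remaining bath enters through the measures

$$
\nu_\lambda(d\omega)=\frac{2\lambda+1}{4\pi}\int dk\,U_\lambda(k)^2\,\delta(\omega-\omega_k)\,d\omega,\qquad m_{\lambda p}=\int\frac{\nu_\lambda(d\omega)}{\omega^p}.
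\tag{3}
$$

**We assume that only channels $\lambda\le\Lambda<\infty$ are coupled, and that $m_{\lambda0}$ and $m_{\lambda5}$ are finite.** The moment conditions hold for any gapped bath with square-integrable $U_\lambda$. They also hold for the Bogoliubov bath of Ref. [5], where $\Lambda=1$, $\nu_1\propto\omega^5d\omega$ at small $\omega$, and $U_1^2\propto k^{-4}$ at large $k$.

We write $\ell_\lambda=\sqrt{\lambda(\lambda+1)}$ and $\ell=\ell_L$. Then $I_b=\sum_\lambda\ell_\lambda^2m_{\lambda3}$, and we further define

$$
E_b=\sum_\lambda m_{\lambda1},\quad K=\sum_\lambda\ell_\lambda^2m_{\lambda1},\quad N_b=\sum_\lambda m_{\lambda2},\quad N_<(\delta)=\sum_\lambda\int_{\omega<\delta}\frac{\nu_\lambda(d\omega)}{\omega^2}.
\tag{4}
$$

Thus $N_b$ is the number of phonons around a static rotor, and $N_<(\delta)$ counts those with frequency below $\delta$.

Let $y_\lambda(n)\in\mathbb R^{2\lambda+1}$ be the vector of real spherical harmonics, normalized by $y_\lambda(n)\cdot y_\lambda(n')=P_\lambda(n\cdot n')$. We label the pairs $(k,\lambda)$ by $j$, write $y_j=y_{\lambda_j}$ and $\ell_j=\ell_{\lambda_j}$, and denote by $g_j^2$ the weight of mode $j$ in $\nu_{\lambda_j}$. In oscillator coordinates $q_j\in\mathbb R^{2\lambda_j+1}$, with the zero-point energy subtracted,

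$$
\hat H=B\hat{\mathbf J}^2+\frac12\sum_j\Big(|\hat p_j|^2+\omega_j^2|q_j-a_jy_j(n)|^2\Big)-E_b,\qquad a_j=\sqrt{2g_j^2/\omega_j^3}.
\tag{5}
$$

Mode $j$ contributes $I_j=\ell_j^2a_j^2/2$ to $I_b$.

In imaginary time, the Feynman–Kac formula [15] represents the free rotor by Brownian motion on the sphere with generator $B\nabla_n^2$. Each free oscillator component becomes a Gaussian process with covariance $e^{-\omega_j|t|}/(2\omega_j)$. The interaction supplies the weight $\exp\big[\sum_j\omega_j^2a_j\int du\,q_j(u)\cdot y_j(n_u)\big]$. Integrating over the bath gives

$$
G_L(\tau)\equiv\langle LM,0|e^{-\tau\hat H}|LM,0\rangle=\big\langle P_L(n_0\cdot n_\tau)\,e^{S_{\rm int}}\big\rangle_{\rm free},
$$

$$
S_{\rm int}=\frac12\int_0^\tau\!\!\int_0^\tau dt\,ds\sum_\lambda D_\lambda(|t-s|)P_\lambda(n_t\cdot n_s),
\tag{6}
$$

where $D_\lambda(t)=\int\nu_\lambda(d\omega)e^{-\omega t}$. Expanding the exponential generates the diagrams of Refs. [5,6], and $G_L$ is the Laplace transform of the spectral function $\mathcal A_L$ studied there.

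We will also need the joint distribution of rotor and bath on a time window with the phonon vacuum at both ends. For a given rotor path the bath remains Gaussian [15]:

$$
q_j(s)=\bar q_j(s)+\xi_j,\qquad \bar q_j(s)=a_j\int du\,\frac{\omega_j}{2}e^{-\omega_j|s-u|}\,y_j(n_u).
\tag{7}
$$

The integral runs over the window, so its kernel has total weight at most one. The components of the $\xi_j$ are independent centered Gaussians of variance $1/(2\omega_j)$, independent of the rotor path.

Let $\langle\cdot\rangle$ be the normalized interacting average on the window $[-T,t+T]$, and put

$$
C_L^T(t)=\langle P_L(n_0\cdot n_t)\rangle .
\tag{8}
$$

For $T=0$ this is $G_L(t)/G_0(t)$. For $T\to\infty$ the outer parts of the window project onto a rotationally invariant ground state $\Psi_0$ of energy $E_0$, whose existence is shown in Appendix A. We then obtain the orientational Green function and its Laplace transform:

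$$
C_L(t)=\sum_M\langle\Psi_0|y_L^Me^{-t(\hat H-E_0)}y_L^M|\Psi_0\rangle=\int\rho_L(d\varepsilon)\,e^{-\varepsilon t},\qquad R_L(\omega)=\int\frac{\rho_L(d\varepsilon)}{\varepsilon+\omega}.
\tag{9}
$$

The probability measure $\rho_L$ is the rotational spectrum excited from the interacting ground state. It determines microwave absorption for $L=1$ [7] and Raman scattering for $L=2$.

## III. Upper bound on the Green functions

We show that, for all $L\ge1$, $\delta>0$ and $t,T\ge0$,

$$
\boxed{\;0\le C_L^T(t)\le e^{-\gamma_L(\delta)t}+\frac{5\ell_\Lambda}{\ell}N_<(\delta),\qquad \gamma_L(\delta)=\frac{L(L+1)}{2\,(I+I_b+\ell\ell_\Lambda/\delta)}\;}
\tag{10}
$$

It suffices to treat finitely many modes. Indeed, each $\nu_\lambda$ can be approximated by finite sums of point masses, separately below and above $\delta$, so that $D_\lambda$ converges uniformly on the window and $I_b$ and $N_<$ converge. Both sides of Eq. (10) then converge.

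### 1. Time dependence

For $0\le s\le t$, let $f_s(n,q)\in\mathbb R^{2L+1}$ be the average of $y_L(n_t)$ conditioned on the configuration $(n,q)$ at time $s$. Put $Q(s)=\langle|f_s|^2\rangle$, so that $Q\le1$ and $Q(t)=1$.

The joint process is Markovian, and the window is symmetric about $t/2$. Given the configuration at $t/2$, the vectors $y_L(n_0)$ and $y_L(n_t)$ are therefore independent and have the same mean. Hence

$$
C_L^T(t)=Q(t/2)\ge0 .
\tag{11}
$$

The interaction changes the drift of the process but leaves its diffusion coefficients unchanged. Since $f_s$ is a bounded martingale along the process, Itô's formula gives

$$
\frac{dQ}{ds}=2\mathcal K[f_s],\qquad \mathcal K[f]=Bd_0+\frac12\sum_jd_j,
\tag{12}
$$

where $d_0=\langle|\nabla_nf|^2\rangle$ and $d_j=\langle|\nabla_{q_j}f|^2\rangle$. Squared norms are summed over all components.

A free oscillator started at $q_j$ at time $s$ has mean $e^{-\omega_j(u-s)}q_j$ at time $u$. After the bath is integrated out, $q$ therefore enters the weight of the future rotor path only through $\exp(\sum_jq_j\cdot v_j)$, where

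$$
v_j=\omega_j^2a_j\int_s^{t+T}du\,e^{-\omega_j(u-s)}y_j(n_u),\qquad |v_j|\le\omega_ja_j .
$$

Thus $\nabla_{q_j}f_s$ is the conditional covariance matrix of $y_L(n_t)$ and $v_j$, which implies

$$
d_j\le\omega_j^2a_j^2 .
\tag{13}
$$

The second $q$-derivatives are third cumulants of bounded variables, and are bounded as well.

### 2. Angular dependence

Let $\sigma_a^\lambda$, $a=1,2,3$, be the real antisymmetric generators of rotations in channel $\lambda$, so that $\sum_a|\sigma_a^\lambda x|^2=\ell_\lambda^2|x|^2$. Under a joint rotation of rotor and bath, $f=f_s$ transforms as $y_L$. For an infinitesimal rotation about the axis $e_a$, this means

$$
u_a\equiv\sigma_a^Lf=(e_a\times n)\cdot\nabla_nf+\sum_j(\sigma_a^{\lambda_j}\bar q_j)\cdot\nabla_{q_j}f+\sum_j(\sigma_a^{\lambda_j}\xi_j)\cdot\nabla_{q_j}f,
\tag{14}
$$

where we inserted Eq. (7). We take the scalar product with $u_a$, sum over $a$, and average. The left side becomes $\ell^2Q$. For each component $M$, write $u^M$ for the three-vector with entries $u_a^M$, so that $\sum_M|u^M|^2=\ell^2|f|^2$. The right side consists of three contributions.

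**Rotor.** The first term gives $\sum_M\langle(u^M\times n)\cdot\nabla_nf^M\rangle$. By the Cauchy–Schwarz inequality this is at most $\ell\sqrt{Qd_0}$.

**Phonon cloud.** For a three-vector $w$, the vector $(w\cdot\sigma^\lambda)y_\lambda(n)$ is the derivative of $y_\lambda$ along $w\times n$. Since $|\nabla_ny_\lambda|^2=\ell_\lambda^2$ and all tangent directions are equivalent, its squared length is $\ell_\lambda^2|w\times n|^2/2$. Equation (7) and the triangle inequality then give, for every rotor path,

$$
|(w\cdot\sigma^{\lambda_j})\bar q_j|\le\sqrt{I_j}\,|w| .
$$

Taking $w=u^M$ shows that mode $j$ contributes at most $\ell\sqrt{I_jQd_j}$.

**Fluctuations.** At fixed rotor path we use the Gaussian identity $\langle\xi_\beta F\rangle=\langle\partial_\beta F\rangle/(2\omega_j)$. The term with two derivatives on the same factor $f$ vanishes, because $\sigma_a^{\lambda_j}$ is antisymmetric. In terms of the matrix $W_{M\beta}=\partial f^M/\partial q_{j\beta}$, what remains is

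$$
\frac1{2\omega_j}\sum_{aM\beta}\big\langle(\sigma_a^LW)_{M\beta}\,(W\sigma_a^{\lambda_j})_{M\beta}\big\rangle\le\frac{\ell\ell_j}{2\omega_j}\,d_j .
$$

Adding the three contributions and dividing by $\ell$, we find

$$
\ell Q\le\sqrt{Qd_0}+\sum_j\Big(\sqrt{I_jQd_j}+\frac{\ell_jd_j}{2\omega_j}\Big).
\tag{15}
$$

### 3. Summation over the modes

We multiply Eq. (15) by an angular velocity $0<\Omega<\delta/\ell_\Lambda$ and set $\kappa=1-\Omega\ell_\Lambda/\delta$. For the rotor, and for the modes with $\omega_j\ge\delta$, the inequality of arithmetic and geometric means gives

$$
\Omega\sqrt{Qd_0}\le Bd_0+\frac{\Omega^2I}{2}Q,\qquad \Omega\sqrt{I_jQd_j}+\frac{\Omega\ell_jd_j}{2\omega_j}\le\frac{d_j}2+\frac{\Omega^2I_j}{2\kappa}Q .
$$

For $\omega_j<\delta$ we use Eq. (13) and $Q\le1$ instead. Such a mode contributes at most $(1+\sqrt2)\,\Omega\ell_jg_j^2/\omega_j^2$. Therefore

$$
\mathcal K[f]\ge\gamma Q-r,\qquad \gamma=\Omega\ell-\frac{\Omega^2}2\Big(I+\frac{I_b}\kappa\Big),\qquad r=(1+\sqrt2)\,\Omega\ell_\Lambda N_<(\delta).
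\tag{16}
$$

If $\gamma>0$, Eq. (12) shows that $(Q-r/\gamma)e^{-2\gamma s}$ is nondecreasing. Comparing $s=t/2$ with $s=t$ yields $C_L^T(t)\le e^{-\gamma t}+r/\gamma$.

Finally, we choose $\Omega=\ell/(I+I_b+\ell\ell_\Lambda/\delta)$. Then $(I+I_b)/\kappa=\ell/\Omega$, so that $\gamma\ge\Omega\ell/2=\gamma_L(\delta)$. Since $2(1+\sqrt2)<5$, Eq. (10) follows.

### 4. Discussion

Equation (10) bounds the complete diagrammatic series without evaluating any $3nj$ symbol. It is related to the McBryan–Spencer bound for classical spins [16]. That argument rotates about a single axis and so involves the squared projection $M^2\le L^2$. Using all three generators in Eq. (14) produces $L(L+1)$, which is needed for a sharp result.

## IV. Lower bound on the Green function

We call $L\ge1$ *admissible* if $L$ is even or if at least one odd channel is coupled. This excludes only odd $L$ in a bath that cannot distinguish $n$ from $-n$. For admissible $L$ and all $\omega>0$, we show that

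$$
\boxed{\;R_L(\omega)\ge\frac{(1-c\zeta)_+^2}{\omega+(1+c\zeta)\,L(L+1)/(2I_b)}\;}
\tag{17}
$$

Here $x_+=\max(x,0)$, and

$$
\zeta=\sum_\lambda\left[\frac{\sqrt{2BK}}{m_{\lambda1}}\Big(1+\frac{m_{\lambda0}m_{\lambda4}}{m_{\lambda1}m_{\lambda3}}\Big)+\frac{\sqrt{(2\lambda+1)m_{\lambda4}}}{2m_{\lambda3}}\right],
\tag{18}
$$

with the sum over coupled channels. The constant $c\ge1$ depends only on $L$ and on the ratios $m_{\lambda3}/I_b$, so it is independent of the overall coupling strength. For $\Lambda=1$, as in Ref. [5], one may take $c=L(L+1)+3$.

We multiply the exact ground state by a bounded vector-valued function $F$, a device also used for the polaron mass [11,17]. Averages in this Section refer to $\Psi_0$. The double commutator of $\hat H$ with $F$ gives $\sum_M\langle F^M\Psi_0|\hat H-E_0|F^M\Psi_0\rangle=\mathcal K[F]$. By the Cauchy–Schwarz inequality,

$$
R_L(\omega)\ge\frac{\langle y_L(n)\cdot F\rangle^2}{\omega\langle|F|^2\rangle+\mathcal K[F]} .
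\tag{19}
$$

The choice $F=y_L(n)$ yields, for every $L$,

$$
R_L(\omega)\ge\frac1{\omega+BL(L+1)} .
\tag{20}
$$

To avoid the kinetic energy of the bare rotor, we instead read the orientation off the cloud. Define the collective coordinates

$$
X_\lambda=\frac1{2m_{\lambda3}}\sum_{j:\,\lambda_j=\lambda}a_jq_j ,
\tag{21}
$$

noting that $\sum_{j:\lambda_j=\lambda}a_j^2=2m_{\lambda3}$. We apply Eq. (7) on a finite window and let $T\to\infty$ in the resulting estimates. It gives $X_\lambda=\bar X_\lambda+\Xi_\lambda$, where $|\bar X_\lambda|\le1$ and $\Xi_\lambda$ is an independent centered Gaussian with

$$
s_\lambda^2\equiv\langle|\Xi_\lambda|^2\rangle=\frac{(2\lambda+1)m_{\lambda4}}{4m_{\lambda3}^2}.
$$

Defining $\eta_\lambda$ by the first relation below, and using $|\bar X_\lambda|\le1$ for the second, we have

$$
\langle y_\lambda(n)\cdot X_\lambda\rangle=1-\eta_\lambda,\qquad \langle|X_\lambda-y_\lambda(n)|^2\rangle\le2\eta_\lambda+s_\lambda^2 .
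\tag{22}
$$

Appendix B shows that $\sum_\lambda(\eta_\lambda+s_\lambda)\le\zeta$. We may assume $\zeta\le1$, since otherwise Eq. (17) is trivial.

On the finite-dimensional space of the variables $X=(X_\lambda)$, introduce the norm

$$
\|X\|^2=\sum_\lambda\frac{2m_{\lambda3}}{I_b}|X_\lambda|^2 .
$$

For a function of $X$ alone, Eq. (21) gives $\mathcal K[F]=\langle\|\nabla F\|^2\rangle/(2I_b)$, where the gradient refers to this norm.

The map $n\mapsto Y(n)=(y_\lambda(n))$ is locally isometric, because $\sum_\lambda(2m_{\lambda3}/I_b)\,\ell_\lambda^2/2=1$. Moreover, $Y(n)=Y(n')$ requires $P_\lambda(n\cdot n')=1$ in every coupled channel. This means $n'=n$, or $n'=-n$ if all channels are even. The image of $Y$ is thus a smooth compact surface, on which $y_L$ is well defined for admissible $L$.

Near this surface we project $X$ onto its closest point $Y(m)$, as in the collective-coordinate method of Gross [18], and set $F(X)=y_L(m)$. We extend $F$ to all $X$ with a smooth cutoff in the distance from the surface, equal to one near the surface. Then $F$ is smooth, compactly supported and rotationally covariant, and $|F|\le1$. On the surface its normal derivatives vanish, so $\|\nabla F\|^2=\ell^2$ there.

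Let $\Gamma(n,X)$ denote either $y_L(n)\cdot F(X)$ or $\|\nabla F(X)\|^2/\ell^2$. Both functions are rotationally invariant, have bounded second derivatives, and equal one at $X=Y(n)$. At that point $\partial\Gamma/\partial X_\lambda$ is invariant under rotations about $n$, so it equals $c_\lambda y_\lambda(n)$ for some constant $c_\lambda$. Taylor's theorem gives

$$
\Big|\Gamma-1-\sum_\lambda c_\lambda\,\big[y_\lambda(n)\cdot X_\lambda-1\big]\Big|\le c'\sum_\lambda|X_\lambda-y_\lambda(n)|^2 .
$$

Averaging with Eq. (22), we obtain $|\langle\Gamma\rangle-1|\le c\zeta$ for both functions. Inserting this into Eq. (19) proves Eq. (17). The explicit constant for $\Lambda=1$ is derived in Appendix C.

## V. Rotational constant, spectrum, and quasiparticle weight

By strong coupling we mean $U_\lambda\to\sqrt\alpha\,U_\lambda$ with $\alpha\to\infty$, at fixed $B$, $\omega_k$ and $L$. All moments $m_{\lambda p}$ are then proportional to $\alpha$, so that $I_b\propto\alpha$ and $\zeta\propto\alpha^{-1/2}$.

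### A. Rotational constant

Suppose first that $\omega_k\ge\Delta>0$. Let $\varepsilon_L$ be the lowest point of the support of $\rho_L$, and define $B_L^*=\varepsilon_L/[L(L+1)]$.

Since $N_<(\Delta)=0$, Eq. (10) gives $\varepsilon_L\ge\gamma_L(\Delta)$. Conversely, $\varepsilon_L\le1/R_L(0^+)$, to which Eqs. (17) and (20) apply. For admissible $L$ and every coupling we thus have

$$
\frac1{2(I+I_b+\ell\ell_\Lambda/\Delta)}\;\le\;B_L^*\;\le\;\min\left\{B,\ \frac{1+c\zeta}{(1-c\zeta)_+^2}\,\frac1{2I_b}\right\}.
\tag{23}
$$

At strong coupling the two sides meet:

$$
\boxed{\;B_L^*=\frac{1+O(\alpha^{-1/2})}{2I_b}\;}
\tag{24}
$$

This is the rotational Landau–Pekar formula.

The bounds also meet at weak coupling, provided $2B\ell\ell_\Lambda<\Delta$. Choosing $\Omega=2B\ell$ in Eq. (16) gives

$$
B-\frac{2B^2I_b}{1-2B\ell\ell_\Lambda/\Delta}\le B_L^*\le B .
\tag{25}
$$

These results constrain the spectral function of Ref. [5] as well. Equation (10) at $T=0$ implies $G_L(\tau)\le e^{-[E_0+\gamma_L(\Delta)]\tau}$, so $\mathcal A_L$ vanishes below $E_0+\gamma_L(\Delta)$. For $\Lambda=1$, Appendix D shows that $\mathcal A_L$ begins exactly at $E_0+\varepsilon_L$. In that case Eqs. (23)–(25) locate the lowest singularity of the full angulon Green function.

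### B. Rotational spectrum

In a gapless bath, soft phonons can carry angular momentum at arbitrarily small energy. The relevant quantity is then the position of the spectral line. The following argument determines it with or without a gap.

Let $L$ be admissible, and put $\varepsilon^*=L(L+1)/(2I_b)$ and $x=\varepsilon/\varepsilon^*$. We choose $\delta\propto\alpha^{-1/2}$, for which

$$
N_<(\delta)\le\delta^3\sum_\lambda m_{\lambda5}=O(\alpha^{-1/2}),\qquad \gamma_L(\delta)=\varepsilon^*\big[1-O(\alpha^{-1/2})\big].
$$

The Laplace transform of Eq. (10), together with Eq. (17), gives for each fixed $z>0$

$$
\int\frac{\rho_L(d\varepsilon)}{x+z}=\frac1{1+z}+O(\alpha^{-1/2}).
\tag{26}
$$

Now consider the nonnegative function

$$
\frac{(x-1)^2}{(x+1)(x+2)}=1+\frac4{x+1}-\frac9{x+2}.
$$

By Eq. (26), its integral against $\rho_L$ is $O(\alpha^{-1/2})$. For $x\ge0$, $0<w\le1$ and $|x-1|\ge w$, it is at least $w^2/12$. Hence

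$$
\boxed{\;\rho_L\big(|\varepsilon/\varepsilon^*-1|\ge w\big)\le\frac{\rm const}{w^2\sqrt\alpha}\;}
\tag{27}
$$

The entire rotational spectrum therefore collapses onto the rigid-rotor line. Any fixed fraction of its weight below one lies within a relative distance $O(\alpha^{-1/4})$ of that line.

We can compare this with the coherent-state ansatz of Ref. [7]. Its energy can be written as

$$
B\big[L(L+1)-|\mathbf J'|^2\big]+B|\mathbf J'-\mathbf J_{\rm ph}|^2+\mathcal E_{\rm ph},
$$

where $\mathbf J'$ and $\mathbf J_{\rm ph}$ are the mean total and phonon angular momenta in the molecular frame. The minimum of $\mathcal E_{\rm ph}$ is the variational energy for $L=0$. Since $|\mathbf J'|\le L$, that ansatz gives a rotational constant of at least $B/(L+1)$ at every coupling. By Eq. (27), it overestimates the line position by a factor that diverges at least linearly in $\alpha$.

### C. Absence of self-localization

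Angular self-localization would mean that $C_L(t)$ has a nonzero limit as $t\to\infty$ for some $L\ge1$. At fixed coupling and small $\delta$ we have $\gamma_L(\delta)\ge\ell\delta/(4\ell_\Lambda)$. Choosing $\delta=12(\ell_\Lambda/\ell)(\ln t)/t$ in Eq. (10) gives

$$
C_L(t)=O\big[(\ln t/t)^3\big],\qquad G_L(t)/G_0(t)=O\big[(\ln t/t)^3\big]
\tag{28}
$$

for every $L\ge1$. In particular, the static orientational susceptibility, proportional to $\int_0^\infty C_L(t)\,dt$, is finite at every coupling.

For the baths considered here, the transition of Ref. [10] is thus a product of the mean-field approximation. Its qualitative absence parallels the known polaron result [19]. Equations (10) and (28) add quantitative decay bounds, which require no phonon gap.

### D. Quasiparticle weight

For the ground state, Appendix A gives

$$
0\le E_0+E_b\le\sqrt{2BK},\qquad e^{-N_b}\le Z_0\le\exp\big[-N_b+N(\tau)+\tau\sqrt{2BK}\big]
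\tag{29}
$$

for every $\tau>0$, where $N(\tau)=\sum_\lambda\int\nu_\lambda(d\omega)\,e^{-\omega\tau}/\omega^2$. Since $N(\tau)=O(\alpha\tau^{-3})$, the choice $\tau\propto\alpha^{1/8}$ yields

$$
\ln Z_0=-N_b+O(\alpha^{5/8}).
$$

The weight is therefore exponentially small at strong coupling, but never zero. These statements are the rotational counterparts of results in Refs. [12,13].

## VI. Conclusions

We have bounded the orientational Green function of the angulon from both sides, to all orders in the interaction. For a gapped bath the bounds enclose the rotational constant at every coupling. At strong coupling they determine the rotational spectrum, with the sharp moment of inertia of Eq. (1) and a rate of convergence, for gapped and Bogoliubov baths alike.

The argument does not determine the residues $Z_L$ for $L\ge1$, the actual linewidths, or the phonon wings of $\mathcal A_L$. Nor does it give a matching bound for odd $L$ when only even channels are coupled. Equations (10) and (17) involve only one-dimensional integrals of the model parameters, and for $\Lambda=1$ all their constants are explicit. They can therefore serve as tests of variational and Monte Carlo calculations.

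## Appendix A: Ground-state energy and weight

Let $\Phi=|00,0\rangle$. In the $(n,q)$ representation, $\Phi$ is positive and $e^{-\tau\hat H}$ preserves positivity. Hence $\langle f\Phi|e^{-\tau\hat H}|f\Phi\rangle\le\sup|f|^2\,G_0(\tau)$ for bounded $f$. Such vectors are dense, so the bottom of the spectrum is $E_0=-\lim_{\tau\to\infty}\tau^{-1}\ln G_0(\tau)$.

Separating the action of a static rotor in Eq. (6), we write

$$
G_0(\tau)=e^{E_b\tau-N_b+N(\tau)}\mathcal Z(\tau),\qquad \mathcal Z(\tau)=\langle e^{-S_\tau}\rangle_{\rm free},
\tag{A1}
$$

$$
S_\tau=\int_0^\tau dt\int_0^{\tau-t}ds\sum_\lambda D_\lambda(t)\big[1-P_\lambda(n_s\cdot n_{s+t})\big]\ge0 .
$$

Dropping the pairs of times that straddle a given instant decreases the action. The Markov property and rotational invariance then give $\mathcal Z(\tau+\tau')\le\mathcal Z(\tau)\mathcal Z(\tau')$. By subadditivity, $\tau^{-1}\ln\mathcal Z(\tau)$ is never below its limit, so

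$$
e^{-(E_0+E_b)\tau}\le\mathcal Z(\tau)\le1 .
\tag{A2}
$$

The function $e^{E_0\tau}G_0(\tau)$ decreases to the weight $Z_0$ of $\Phi$ at energy $E_0$. Equations (A1) and (A2) give

$$
e^{-N_b}\le Z_0\le e^{-N_b+N(\tau)+(E_0+E_b)\tau}.
$$

In particular, $e^{-T(\hat H-E_0)}\Phi$ converges in norm to $\sqrt{Z_0}\,\Psi_0\ne0$.

To bound $E_0$ from above, we center every oscillator in Eq. (5) at $a_jy_j(e_3)$ and give the rotor a wavefunction proportional to $e^{\beta\cos\theta/2}$. In this state

$$
\langle\hat{\mathbf J}^2\rangle=\tfrac{\beta}{2}\langle\cos\theta\rangle\le\tfrac\beta2,\qquad\langle1-\cos\theta\rangle\le\tfrac1\beta .
$$

Using $1-P_\lambda(x)\le\ell_\lambda^2(1-x)/2$, we find $E_0+E_b\le B\beta/2+K/\beta$. Minimizing over $\beta$ gives $\sqrt{2BK}$ and completes the proof of Eq. (29).

## Appendix B: Alignment of the cloud with the rotor

In the interacting average on $[0,\tau]$ we have $\langle e^{S_\tau}\rangle=1/\mathcal Z(\tau)$. Jensen's inequality and Eq. (A2) give $\langle S_\tau\rangle\le\tau\sqrt{2BK}$. Far from both ends of the window, $\langle P_\lambda(n_s\cdot n_{s+t})\rangle$ tends to $C_\lambda(t)$. Dividing by $\tau$ and applying Fatou's lemma, we obtain

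$$
\sum_\lambda\int\frac{\nu_\lambda(d\omega)}{\omega}h_\lambda(\omega)\le\sqrt{2BK},
\tag{B1}
$$

where

$$
h_\lambda(\omega)=\omega\int_0^\infty dt\,e^{-\omega t}[1-C_\lambda(t)]=\int\rho_\lambda(d\varepsilon)\frac{\varepsilon}{\varepsilon+\omega}.
$$

On the other hand, Eqs. (7) and (21) give

$$
\eta_\lambda=\frac1{m_{\lambda3}}\int\frac{\nu_\lambda(d\omega)}{\omega^3}h_\lambda(\omega).
$$

The spectral representation implies $h_\lambda(\omega)\le(1+\omega'/\omega)h_\lambda(\omega')$ for all $\omega,\omega'>0$. Averaging over $\omega$ with the weight above yields

$$
h_\lambda(\omega')\ge\frac{\eta_\lambda}{1+\omega'm_{\lambda4}/m_{\lambda3}} .
$$

We insert this into Eq. (B1) and apply Jensen's inequality to the probability measure $\nu_\lambda(d\omega')/(\omega'm_{\lambda1})$, whose mean is $m_{\lambda0}/m_{\lambda1}$. The result is

$$
\eta_\lambda\le\frac{\sqrt{2BK}}{m_{\lambda1}}\Big(1+\frac{m_{\lambda0}m_{\lambda4}}{m_{\lambda1}m_{\lambda3}}\Big).
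$$

Adding $s_\lambda$ and summing over channels gives $\sum_\lambda(\eta_\lambda+s_\lambda)\le\zeta$.

## Appendix C: Explicit trial function for $\Lambda=1$

Here $X=X_1$ is a three-vector, $y_1(n)=n$, and $\|X\|=|X|$. Set $d=(1-|X|)_+$ and take the Lipschitz function

$$
F=(1-d^2)\,y_L(X/|X|).
$$

Since $(1-d^2)/|X|\le1+d$, $d\le1$ and $\ell^2\ge2$,

$$
|\nabla F|^2\le4d^2+\ell^2(1+d)^2\le\ell^2(1+5d).
$$

The inequalities $P_L(x)\ge1-\ell^2(1-x)/2$ and $1-d^2\le2|X|$ give

$$
y_L(n)\cdot F\ge1-d-\ell^2\big(|X|-n\cdot X\big).
$$

Finally, $d\le1-n\cdot\bar X_1+|\Xi_1|$ and $|X|\le1+|\Xi_1|$. Both $\langle d\rangle$ and $\langle|X|-n\cdot X\rangle$ are therefore at most $\eta_1+s_1\le\zeta$. Thus

$$
\mathcal K[F]\le\frac{\ell^2(1+5\zeta)}{2I_b},\qquad \langle y_L(n)\cdot F\rangle\ge1-(1+\ell^2)\zeta ,
$$

and Eq. (17) holds with $c=\ell^2+3$.

## Appendix D: Threshold of the spectral function for $\Lambda=1$

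We use a Perron–Frobenius argument of the kind found in Refs. [20,21]. Consider the sector in which the $z$ projection of the total angular momentum equals $L$. Describe the $\mu=0$ phonons by their coordinates, the transverse phonons $\hat b_\pm=(\hat b_x\mp i\hat b_y)/\sqrt2$ by their occupations, and the rotor by $\theta$ and its Fourier component in $\phi$. Then $\hat H=\hat H_\parallel-\hat V$, with

$$
\hat V=\frac{\sin\theta}{\sqrt2}\sum_jg_j\big[e^{i\phi}(\hat b_{j+}+\hat b_{j-}^\dagger)+\text{h.c.}\big],\qquad g_j>0 .
$$

The operator $e^{-\tau\hat H_\parallel}$ conserves the transverse occupations and has a strictly positive kernel in the remaining variables. Since $\hat V$ has nonnegative matrix elements, every term of the Dyson series in $\hat V$ preserves positivity.

Let $\psi\ge0$ have a nonzero component without transverse phonons. The terms containing only creation operators reach every configuration of the sector, so $e^{-\hat H}\psi$ is strictly positive. Vectors $v$ with $|v|\le A\,e^{-\hat H}\psi$ for some constant $A$ are therefore dense, and they satisfy

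$$
\langle v|e^{-\tau\hat H}|v\rangle\le A^2\langle\psi|e^{-(\tau+2)\hat H}|\psi\rangle .
$$

Hence the spectral measure of $\psi$ begins at the bottom of the sector.

This applies to $\psi=\sin^L\!\theta\,e^{iL\phi}\Phi$, whose normalized spectral measure is $\mathcal A_L$. It also applies to $\psi=\sin^L\!\theta\,e^{iL\phi}\Psi_0$, because $\Psi_0$ is a limit of nonnegative vectors and overlaps $\Phi$. The normalized spectral measure of the latter is $\rho_L$ shifted by $E_0$. The two thresholds therefore coincide.
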